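\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}\def\Ex{\mathbb{E}}\def\Pr{\mathbb{P}}
\def\sF{\mathcal{F}}\def\sG{\mathcal{G}}\def\sH{\mathcal{H}}
\def\sL{\mathcal{L}}\def\sM{\mathcal{M}}\def\sP{\mathcal{P}}
\def\bX{{\bf X}}\def\eps{\varepsilon}\def\Risk{\mathfrak{R}}
\def\Th{\widehat{T}}\def\Ph{\widehat{P}}\def\mt{{\sf m}}
\def\KL{{\rm KL}}\def\TV{{\rm TV}}\def\Emp{{\sf Emp}}

\title{Trimmed means make every estimator robust}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trimmed means estimate a family of expectations with optimal dependence on the contamination level. However, their known error bounds contain the error of the sample mean, which can be far from optimal. This paper shows that, under Huber contamination, the sample mean can be replaced by an arbitrary estimator. As a consequence, the minimax error of vector mean estimation in any norm is, up to universal constants, the error without contamination plus a one-dimensional bias. The same formula holds for every function class and every model defined by moment inequalities, up to a factor $\ln(1/\eps)$ that disappears for root-$n$ rates. A similar reduction applies to regression. Finally, we show that the formula is false under adversarial contamination, whose minimax error can exceed that of Huber's model by a power of the sample size.
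\end{abstract}

\section{Introduction}

Many statistical procedures need estimates of the expectations $Pf$ of all functions $f$ in a family $\sF$. Sample means are the obvious choice, but they suffer from heavy tails and from outliers. A large literature now provides substitutes that do not \cite{Min,LM19,LM21,DL,OR}. Their error bounds have a common shape: a complexity term that depends on the size of $\sF$, a term for the confidence level, and a term for the proportion $\eps$ of outliers. The last two are well understood. This paper is about how they combine with the first.

\subsection{The trimmed mean and its complexity term}
For $t<N/2$, the trimmed mean $\Th_{N,t}(f,z_{1:N})$ is the average of $f(z_1),\dots,f(z_N)$ after the $t$ largest and $t$ smallest values are discarded. Oliveira and Resende \cite{OR} proved that, with probability $1-\alpha$, its error over $\sF$ on a sample of size $n$ is at most of order
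\begin{equation}\label{eq:OR}
\Emp_n(\sF,P)+\inf_{1\le q\le2}\nu_q\Big(\frac{\ln(3/\alpha)}{n}\Big)^{1-\frac1q}+\inf_{p\ge1}\nu_p\,\eps^{1-\frac1p}.
\end{equation}
Here $\nu_p=\sup_{f\in\sF}\|f-Pf\|_{L^p(P)}$, and $\Emp_n$ is the expected uniform error of the sample mean on clean data. The last two terms are optimal. They ask whether the first is necessary.

It can be much too large. Chaining gives a Gaussian complexity term when $L^2(P)$ distances are roughly known \cite{BM}. For vector means in $\ell_s$ norms with $s>2$, a coordinate-wise estimator beats $\Emp_n$ by a power of the dimension \cite{ACHLZ}. These estimators are tailored to their settings. Can one always keep the best complexity term, whatever it is, together with the optimal contamination term?

In minimax language this is a question of Chen, Gao and Ren \cite{CGR16,CGR18}. They showed that the error under Huber contamination is always at least of the order of
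\begin{equation}\label{eq:CGR}
\text{(minimax error without contamination)}+\text{(modulus of continuity at $\eps$)}.
\end{equation}
They gave matching upper bounds for losses equivalent to total variation, and left the general treatment of other losses open.

\subsection{This work}
We turn an arbitrary estimator $T$ into a robust one. It is run on exponentially many large subsamples, one of which is clean, and trimmed means select one of the outputs. The sample size grows by a constant factor.

\subsubsection{Uniform mean estimation}
Theorem \ref{thm:main} keeps the last two terms of \eqref{eq:OR} and replaces $\Emp_n$ by the error of $T$ plus a selection cost. The main point is that this cost is controlled by the difficulty of the \emph{uncontaminated} problem. Theorem \ref{thm:moment} deduces formula \eqref{eq:CGR} for all function classes and all models defined by moment inequalities, up to $\ln(1/\eps)$ in general and up to constants for root-$n$ rates.

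\subsubsection{Vector mean estimation under arbitrary norms}
For vector means, \eqref{eq:CGR} holds with universal constants in every norm, dimension and range of moments $p\ge2$ (Theorem \ref{thm:vector}). The contaminated problem thus reduces to the clean one, even for norms whose clean rate is unknown.

\subsubsection{Regression with quadratic risk}
Theorem \ref{thm:reg} gives any regression procedure the contamination term of \cite{OR}. The Rademacher critical radii of that paper are replaced by the error of the procedure and one Gaussian radius.

\subsubsection{Adversarial contamination}
The bound \eqref{eq:OR} holds even if the outliers are chosen after seeing the whole sample. Our positive results do not, and they cannot. Theorem \ref{thm:sep} gives a moment model in which such an adversary increases the minimax error by a factor of order $n^{1/5}$. It is suggested in \cite{OR} that the two contamination models are about equally hard when $P$ is unknown. This is false for uniform mean estimation in general.

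\subsection{More background}
Earlier general reductions run an estimator on subsamples small enough to miss all outliers \cite{HS,KLL}. They inherit its error at sample size about $1/\eps$. Enumerating many subsets and then selecting an output is the method of Ben-David, Bie, Kamath and Lechner \cite{BBKL} for learning in total variation. Our selection rule is of Yatracos type \cite{Yat}.

What is new is the analysis of the selection. There are $e^{C\eps n}$ candidates, so a union bound costs $\nu_2\sqrt\eps$ and loses the optimal contamination term. We bound the cost by iterating a mutual information inequality in the style of \cite{RZ,AAV}, using an optimal estimator for clean data at each step. The passage from trimming to truncation comes from \cite{LM21,OR}.

Adaptive and oblivious adversaries were separated for testing by Canonne et al.\ \cite{CHLLN}, and for distribution learning by Lechner, Bie and Kamath \cite{LBK}. Blanc and Valiant \cite{BV} proved that they are equivalent if the sample size may grow polynomially in itself and in the logarithm of the size of the sample space. Our example concerns expectations over a convex model. It uses Shamir's secret sharing \cite{Sha}.

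\subsection{Organization}
Section \ref{sec:not} fixes notation. Sections \ref{sec:unif}, \ref{sec:vec} and \ref{sec:reg} state the positive results, and Section \ref{sec:adv} states the separation. Proofs are in Section \ref{sec:proofs}, except for the key lemma, which is proved in Appendix \ref{app:key}. Appendix \ref{app:tools} lists the classical results we use.

\section{Notation and terminology}\label{sec:not}

\subsection{Basics}
The letters $c,C$ denote positive universal constants. $\sF$ is a countable family of measurable functions on a space $\bX$, and $\|z\|_\sF=\sup_{f\in\sF}|z(f)|$. We only consider laws $P$ with $\sup_fP|f|<\infty$, and we identify $P$ with $(Pf)_{f\in\sF}$. We write $\bar f=f-Pf$ and $\tau_M(y)=(y\wedge M)\vee(-M)$. An \emph{estimator} is a measurable map from samples to $\ell^\infty(\sF)$. It may use independent auxiliary randomness.

\subsection{Contamination}
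A \emph{Huber sample} from $P$ is an i.i.d.\ sample from $(1-\eps)P+\eps P'$, with $P'$ arbitrary. Our upper bounds hold in the stronger model of \cite{Val}, where outliers may depend on the past. We call $Z_1,Z_2,\dots$ a \emph{malicious sample} from $P$ if there are mutually independent $X_i\sim P$ and $B_i\sim{\rm Ber}(\eps)$ such that $Z_i=X_i$ whenever $B_i=0$, and $Z_{1:i}$ is independent of $(X_l,B_l)_{l>i}$ for each $i$. An \emph{adversarial sample} is obtained from an i.i.d.\ sample by changing at most a fraction $\eps$ of its points in any way.

\subsection{Moduli and complexities}
For $j=1,2$, let
\[\omega_j(s):=\sup\{P(a\bar f)\,:\,f\in\sF,\ |a|\le1,\ P|a|^j\le s\}.\]
The modulus $\omega_1$ is a form of resilience \cite{SCV}. Both moduli are nondecreasing, and $\omega_j(s)/s$ is nonincreasing, so they are subadditive. Also $\omega_1\le\omega_2$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
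\omega_1(s)\le\nu_ps^{1-\frac1p}\quad(p\ge1),\qquad\omega_2(s)\le\nu_qs^{1-\frac1q}\quad(1\le q\le2).
\end{equation}
The \emph{Gaussian width} is $w(\sF,P):=\Ex\sup_f|G_f|$, where $G$ is a centered Gaussian process with $\Ex G_fG_g=P(\bar f\bar g)$. It is infinite if $\sF\not\subset L^2(P)$.

The \emph{local risk} $r_n(P)$ is the infimum of all $r$ for which some estimator $S$ satisfies $Q^n\{\|S-Q\|_\sF\le r\}\ge3/4$ for every probability measure $Q\le2P$. It involves no contamination, and $S$ may depend on $P$.

\subsection{Standing parameters}
Given $n$, $\eps$ and $\alpha\in(0,1)$, we set
\begin{equation}\label{eq:k}
x:=\ln(4/\alpha),\qquad k:=\lceil50\eps n+2x\rceil,\qquad u:=k/n,
\end{equation}
and we assume $k\le n/2$ in all positive results.

\section{Uniform mean estimation via any estimator}\label{sec:unif}

We study Minsker's problem \cite{Min} in Huber's model.

\begin{problem}[Uniform mean estimation]\label{prob}
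Given $\sF$ and a family $\sP$ of laws on $\bX$, find $\Risk(n,\eps,\alpha)$. This is the infimum of all $r$ for which some estimator $E$ satisfies $\Pr\{\|E-P\|_\sF\le r\}\ge1-\alpha$ for every $P\in\sP$ and every Huber sample of size $n$ from $P$.
\end{problem}

Let $T$ be an estimator for samples of size $n$. From $Z_{1:9n}$ we compute $\widehat E$ as follows.
\begin{enumerate}
\item Take $2k$ disjoint blocks of size $\lceil n/k\rceil$ among the first $3n$ points. For each choice of $k$ blocks, run $T$ on the first $n$ points of their union. This gives a list $\sL$ of at most $4^k$ candidates.
\item For each pair $z,z'\in\sL$, take the first $f\in\sF$ with $|z(f)-z'(f)|\ge\frac12\|z-z'\|_\sF$. This gives a family $\sG$ of at most $16^k$ functions.
\item Let $\widehat E$ minimize $\max_{f\in\sG}|z(f)-\Th_{6n,2k}(f,Z_{3n+1:9n})|$ over $z\in\sL$.
\end{enumerate}
No moment parameter of $P$ and no bound on the error of $T$ enter the construction.

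\begin{theorem}[Proof in \S\ref{sub:main}]\label{thm:main}
Suppose $P^n\{\|T-P\|_\sF\le\rho\}\ge1-\beta$. If $Z_{1:9n}$ is a malicious sample from $P$, then with probability at least $1-\alpha-\beta$,
\[\|\widehat E-P\|_\sF\le5\rho+C\big(\omega_2(x/n)+\omega_1(\eps)+\Delta\big),\]
where
\begin{equation}\label{eq:Delta}
\Delta:=\min\Big\{\omega_2(\eps),\ \frac{w(\sF,P)}{\sqrt n},\ \sum_{0\le j<\log_4(1/\eps)}\big(r_n(P)+\omega_1(4^{-j}\eps)\big)\Big\}.
\end{equation}
\end{theorem}

To compare this with \eqref{eq:OR}, apply \eqref{eq:holder}. For $p\le2$ use the first entry of $\Delta$. For $p>2$ the sum of the moduli in the third entry is at most $2\nu_p\eps^{1-1/p}$. The error is therefore at most
\[5\rho+C\Big(\min\Big\{\frac{w(\sF,P)}{\sqrt n},\,r_n(P)\ln\frac1\eps\Big\}+\inf_{1\le q\le2}\nu_q\Big(\frac xn\Big)^{1-\frac1q}+\inf_{p\ge1}\nu_p\,\eps^{1-\frac1p}\Big).\]
The sample mean has disappeared. Both terms in the minimum are of a kind that occurs in lower bounds for clean data.

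We now make this precise. Call $\sP$ a \emph{moment model} if
\[\sP=\{P\,:\,Ph\le1\text{ for all }h\in\sH\}\]
for some family $\sH$ of nonnegative functions that vanish at a common point $x_0$. This covers bounds on the moments of the functions $f-f(x_0)$, Orlicz and envelope conditions, bounds on a second moment matrix, and any combination of these. The modulus of continuity of the model is
\[\omega(\eps):=\sup\{\|P-P'\|_\sF\,:\,P,P'\in\sP,\ \TV(P,P')\le\eps\}.\]

\begin{theorem}[Proof in \S\ref{sub:moment}]\label{thm:moment}
Let $\sP$ be a moment model, $\alpha\le1/8$ and $\eps>0$. For every $\sF$,
\begin{align*}
\Risk(n,\eps,\alpha)&\ge\tfrac13\big(\Risk(n,0,\alpha)+\omega(\eps)\big),\\
\Risk(9n,\eps,2\alpha)&\le C\ln(1/\eps)\,\big(\Risk(n,0,\alpha)+\omega(\eps)\big).
\end{align*}
Moreover, if $A:=\limsup_m\sqrt m\,\Risk(m,0,1/8)$ is finite, then
\[\Risk(9n,\eps,2\alpha)\le C\big(\Risk(n,0,\alpha)+A/\sqrt n+\omega(\eps)\big).\]
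\end{theorem}

The lower bound is that of \cite{CGR18}. The upper bounds show that the right complexity term for Problem \ref{prob} is the clean minimax error. The last one has no loss whenever that error is of order $A/\sqrt n$.

\begin{remark}[What is not proved]
We do not know whether the factor $\ln(1/\eps)$ can always be removed. Condition \eqref{eq:k} requires $\eps<1/100$, and the estimator uses $\eps$ and $\alpha$. It calls $T$ exponentially many times in $k$, so it is not computationally efficient.
\end{remark}

\section{Vector mean estimation in any norm}\label{sec:vec}

Let $\|\cdot\|$ be a norm on $\R^d$. Estimating the mean $\mu_P$ in this norm is Problem \ref{prob} for a countable dense subset $\sF$ of the dual unit ball. In this section estimators take values in $\R^d$. If $T$ does, so does $\widehat E$.

Fix $p\ge2$, $L\ge\sqrt p$ and a set $\mathcal S$ of positive semidefinite matrices. Let $\sP$ consist of all laws $P$ for which some $\Sigma\in\mathcal S$ satisfies
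\[\|\langle v,X-\mu_P\rangle\|_{L^2(P)}\le\sqrt{v^\top\Sigma v}\quad\text{and}\quad\|\langle v,X-\mu_P\rangle\|_{L^p(P)}\le L\sqrt{v^\top\Sigma v}\qquad(v\in\R^d).\]
The covariance bound is known if $\mathcal S$ is a singleton, and unknown otherwise. Let $\sigma$ be the supremum of $\sqrt{v^\top\Sigma v}$ over $\Sigma\in\mathcal S$ and over the dual unit ball, and set
\[b(\eps):=\sigma\min\{\sqrt\eps,\,L\eps^{1-\frac1p}\}.\]

\begin{theorem}[Proof in \S\ref{sub:vec}]\label{thm:vector}
For every norm, every $d$, $p$, $L$ and $\mathcal S$, and every $\alpha\le1/8$,
\[\Risk(n,\eps,\alpha)\ge c\big(\Risk(n,0,\alpha)+b(\eps)\big)\quad\text{and}\quad\Risk(9n,\eps,2\alpha)\le C\big(\Risk(n,0,\alpha)+b(\eps)\big).\]
\end{theorem}

The general bounds of \cite{LM19,DL,OR} contain $\Emp_n$ or a related Rademacher average, and so do not give this result. As an example, take $\mathcal S=\{I_d\}$ and the $\ell_s$ norm with $2\le s\le\min\{\ln d,n\}$. The coordinate-wise estimator of \cite{ACHLZ} has expected error at most $4d^{1/s}\sqrt{s/n}$ on clean data, which matches the Gaussian lower bound. By Markov's inequality and Theorem \ref{thm:vector}, the minimax rate under Huber contamination at constant confidence is
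\[d^{1/s}\sqrt{s/n}+\min\{\sqrt\eps,\,L\eps^{1-\frac1p}\}.\]
By contrast, for $p=2$ and $n\le c\sqrt d$, the term $\Emp_n$ can be as large as $c\sqrt d/n^{1-1/s}$ \cite{ACHLZ}.

\section{Quadratic risk minimization}\label{sec:reg}

We adopt the setting of \cite{LL,OR}. Now $P$ is the law of a pair $(X,Y)$ with $PY^2<\infty$, and $\sF$ is a closed convex subset of $L^2(P_X)$, with the usual separability conventions. Write $\|\cdot\|_p$ for the $L^p(P)$ norm. Let $\ell_f=(f(X)-Y)^2$, let $f^\star$ minimize $P\ell_f$ over $\sF$, and put $\mt_f=(Y-f^\star)(f-f^\star)$. Then
\begin{equation}\label{eq:loss}
\ell_f-\ell_{f^\star}=(f-f^\star)^2-2\mt_f\quad\text{and}\quad P\mt_f\le0\qquad(f\in\sF).
\end{equation}
The moment parameters of \cite{OR} are
\[\theta_0:=\sup_{f\ne f^\star}\frac{\|f-f^\star\|_2}{\|f-f^\star\|_1},\qquad\kappa_p:=\sup_{f\ne f^\star}\frac{\|\mt_f-P\mt_f\|_p}{\|f-f^\star\|_2}.\]
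With $\sM(r):=\{\mt_f:\|f-f^\star\|_2\le r\}$, we define the Gaussian radius
\[r_{\sf g}(\delta):=\inf\{r>0\,:\,w(\sM(r),P)\le\delta r^2\sqrt n\}.\]
Given a procedure $T$ with values in $\sF$, form the list $\sL$ as in step 1 above. Then apply the min-max rule of \cite{OR} to the list only:
\[\widehat f\in\arg\min_{f\in\sL}\,\max_{g\in\sL}\,\Th_{6n,4k}(\ell_f-\ell_g,Z_{3n+1:9n}).\]

\begin{theorem}[Proof in \S\ref{sub:reg}]\label{thm:reg}
Suppose that, on $n$ clean points, $P(\ell_T-\ell_{f^\star})\le\rho^2$ with probability at least $1-\beta$. Suppose also that $k\le cn/\theta_0^2$. If $Z_{1:9n}$ is a malicious sample from $P$, then with probability at least $1-\alpha-\beta$,
\[\|\widehat f-f^\star\|_2\le\Phi:=C\Big[\theta_0\rho+r_{\sf g}\Big(\frac c{\theta_0^2}\Big)+\theta_0^2\Big(\inf_{1\le q\le2}\kappa_q\Big(\frac xn\Big)^{1-\frac1q}+\inf_{p\ge1}\kappa_p\,\eps^{1-\frac1p}\Big)\Big].\]
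\end{theorem}

The last two terms and the restriction on $k$ have the same form as in \cite{OR}. Nothing is assumed about how $T$ achieves its guarantee, and no critical radius for the quadratic process appears.

\section{Adversarial contamination is harder}\label{sec:adv}

If Theorem \ref{thm:moment} held for adversarial samples, the two contamination models would have the same minimax error up to $\ln(1/\eps)$. The gap can in fact be polynomial, even if the adversarial problem is given many more observations.

\begin{theorem}[Proof in \S\ref{sub:sep}]\label{thm:sep}
Let $m$ be a sufficiently large integer, $n=3m^5$ and $\eps=1/m$. There are a finite space $\bX$, a family $\sF$ of functions with values in $[0,m]$, and a moment model $\sP$ with the following properties.
\begin{enumerate}
\item Some estimator has error at most $4$, with probability at least $7/8$, for every $P\in\sP$ and every i.i.d.\ sample of size $n$ from a law $Q$ with $\TV(Q,P)\le\eps$. In particular $\Risk(n,\eps,1/8)\le4$. Also $\omega(\eps)\le1$.
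\item For every $n'\le mn$ and every estimator, there are $P\in\sP$ and an adversarial sample of size $n'$ on which the error exceeds $m/3$ with probability at least $1/2$.
\end{enumerate}
\end{theorem}

The information in this example is carried by rare coincidences between pairs of observations. A change of distribution cannot remove them, but an adversary who sees the sample can. The space $\bX$ is doubly exponentially large in $m$, so there is no conflict with \cite{BV}.

\section{Proofs}\label{sec:proofs}

\subsection{Trimming over a finite family: a master theorem}

In this subsection $N=6n$, and $\Ph$ is the empirical measure of an i.i.d.\ sample $X_{1:N}$ from $P$. We fix $\sG\subset\sF$ with $\#\sG\le16^k$ and write $\Omega:=\omega_2(x/n)+\omega_1(\eps)$.

\begin{theorem}[Master theorem]\label{thm:master}
There are $M\ge0$ and $\eta\le C(\Omega+\Delta)$ such that, with probability at least $1-\alpha/2$, every $f\in\sG$ satisfies
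\[\#\{i:|\bar f(X_i)|>M\}\le k\qquad\text{and}\qquad|\Ph\,\tau_M(\bar f)|+Mu\le\eta.\]
\end{theorem}

\begin{proof}
Set $u_0:=u/1100$ and $M:=\omega_1(u_0)/u_0$. Then $P\{|\bar f|>M\}\le u_0$ for every $f$. Otherwise, a suitable multiple of ${\rm sign}(\bar f){\bf 1}\{|\bar f|>M\}$ would show that $\omega_1(u_0)>Mu_0$. Since $u\le50\eps+3x/n$, we obtain
\begin{equation}\label{eq:basic}
P|\bar f-\tau_M(\bar f)|\le\omega_1(u)\le C\Omega\qquad\text{and}\qquad Mu\le C\Omega.
\end{equation}
Let $\varsigma:=\max_{f\in\sG}\|\tau_M(\bar f)\|_{L^2(P)}$. For all $s>0$,
\begin{equation}\label{eq:var}
\varsigma\sqrt s\le\omega_2(s)+Ms.
\end{equation}
This is clear if $\varsigma\le M\sqrt s$. Otherwise, take $a=\sqrt s\,\tau_M(\bar f)/\varsigma$ in the definition of $\omega_2$, where $f$ attains $\varsigma$.

For one $f$, the count in the statement exceeds $k$ with probability at most $(eNu_0/k)^k\le64^{-k}$. By a union bound, the first claim fails with probability at most $4^{-k}\le\alpha/4$. For the second we need the key lemma.

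\begin{lemma}[Key lemma; proof in Appendix \ref{app:key}]\label{lem:key}
We have $W:=\Ex\max_{f\in\sG}|(\Ph-P)\tau_M(\bar f)|\le C(\Omega+\Delta)$.
\end{lemma}

By Bousquet's inequality, with probability at least $1-\alpha/4$ the maximum in the lemma is at most $2W+\varsigma\sqrt{2x/N}+4Mx/N$. By \eqref{eq:basic} and \eqref{eq:var}, the last two terms, $|P\tau_M(\bar f)|$ and $Mu$ are all at most $C\Omega$.
\end{proof}

Trimming is related to truncation by the following form of a lemma in \cite{OR}.

\begin{lemma}[Bounding lemma]\label{lem:bound}
Let $g=\sum_ja_jg_j$. Suppose there are at most $t<N/2$ indices $i$ such that $z_i\ne X_i$ or $|g_j(X_i)|>M_j$ for some $j$. Then
\[\Big|\Th_{N,t}(g,z_{1:N})-\sum_ja_j\Ph\,\tau_{M_j}(g_j)\Big|\le\frac{6t}N\sum_j|a_j|M_j.\]
\end{lemma}

\begin{proof}
Let $M'=\sum_j|a_j|M_j$. At most $t$ of the values $|g(z_i)|$ exceed $M'$, so $g$ and $\tau_{M'}(g)$ have the same trimmed mean. This is within $4tM'/N$ of the average of the $\tau_{M'}(g(z_i))$. These terms differ from $\sum_ja_j\tau_{M_j}(g_j(X_i))$ at no more than $t$ indices, each time by at most $2M'$.
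\end{proof}

\subsection{Bounds for uniform mean estimation}\label{sub:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $2k$ blocks fit, because $2k\lceil n/k\rceil\le3n$. More than $k$ of $B_1,\dots,B_{9n}$ equal $1$ with probability at most $(9e\eps n/k)^k\le2^{-k}\le\alpha/4$. Outside this event, at least $k$ blocks contain no index with $B_i=1$. The first $k$ such blocks are determined by the $B_i$, so their points are conditionally i.i.d.\ from $P$. Hence, outside a further event of probability $\beta$, some $z^\star\in\sL$ has $\|z^\star-P\|_\sF\le\rho$.

The family $\sG$ is independent of $X_{3n+1:9n}$. We apply Theorem \ref{thm:master} conditionally on $\sG$, and then Lemma \ref{lem:bound} to $\bar f$ with $t=2k$. On the resulting event, every trimmed mean in step 3 is within $2\eta$ of $Pf$. The criterion of step 3 is then at most $\rho+2\eta$ at $z^\star$, and hence also at $\widehat E$. So $|\widehat E(f)-z^\star(f)|\le2(\rho+2\eta)$ on $\sG$. By step 2, $\|\widehat E-z^\star\|_\sF\le4(\rho+2\eta)$, and the error is at most $5\rho+8\eta$.
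\end{proof}

\subsection{Moment models}\label{sub:moment}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Write $\Risk_0=\Risk(n,0,\alpha)$. A clean sample is a Huber sample, so $\Risk(n,\eps,\alpha)\ge\Risk_0$. Two laws within total variation $\eps$ have a common Huber contamination, so $\Risk(n,\eps,\alpha)\ge\omega(\eps)/2$. This gives the lower bound.

For the upper bounds, fix $P\in\sP$. If $Q\le2P$, then $Q^\flat:=(Q+\delta_{x_0})/2$ belongs to $\sP$. A sample from $Q$ becomes a sample from $Q^\flat$ when each point is replaced by $x_0$ with probability $1/2$. Since $Qf=2Q^\flat f-f(x_0)$, this shows that
\begin{equation}\label{eq:local}
r_m(P)\le2\Risk(m,0,\alpha')\qquad(m\ge1,\ \alpha'\le1/4).
\end{equation}
Given $|a|\le1$, let $Q=(1+(a-Pa)/2)P$. Then $Q\le2P$ and
\[Q^\flat f-P^\flat f=\tfrac14P(a\bar f),\qquad\TV(Q^\flat,P^\flat)\le P|a|,\qquad\KL(Q^\flat\|P^\flat)\le\tfrac14Pa^2.\]
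The first two relations give $\omega_1(\eps)\le4\omega(\eps)$. If $Pa^2\le x/(2n)$, then by the Bretagnolle--Huber inequality the two errors of any test between $(Q^\flat)^n$ and $(P^\flat)^n$ add up to at least $\frac12e^{-x/8}$. This exceeds $2\alpha=8e^{-x}$, because $x\ge\ln32$. Therefore
\begin{equation}\label{eq:two}
\omega_2(x/n)\le2\omega_2(x/(2n))\le16\Risk_0.
\end{equation}
Apply Theorem \ref{thm:main} with $\beta=\alpha$, a nearly minimax $T$, and the third entry of $\Delta$. This proves the first upper bound.

For the second it suffices to show $w(\sF,P)\le CA$. For fixed $M$ and small $s$, the choice $a=\sqrt s\,\tau_M(\bar f)/\|\tau_M(\bar f)\|_2$ gives $\omega_2(s)\ge\sqrt s\,\|\tau_M(\bar f)\|_2$. So \eqref{eq:two}, with $\alpha=1/8$ and $n\to\infty$, shows that $\sF\subset L^2(P)$. Fix finitely many $f_i\in\sF$ and $A'>2A$. By \eqref{eq:local}, for large $m$ there are estimators with error at most $A'/\sqrt m$, with probability at least $3/4$, under every $Q\le2P$. These laws include $(1+a/\sqrt m)P$ for any bounded centered $a$, once $m$ is large. The local asymptotic minimax theorem gives $\Pr\{\max_i|G_{f_i}|>A'\}\le1/4$. Hence $\Ex\max_i|G_{f_i}|\le CA'$, and monotone convergence finishes the proof.
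\end{proof}

\subsection{Vector means}\label{sub:vec}

\begin{proof}[Proof of Theorem \ref{thm:vector}]
Let $P\in\sP$, with matrix $\Sigma$, and let $G\sim N(0,\Sigma)$. Since $L\ge\sqrt p$, the model contains every $N(\mu,\Sigma)$. By Anderson's lemma, $\sqrt n\,\Risk(n,0,\alpha)$ is at least the $(1-\alpha)$-quantile of $\|G\|$. As in \cite{DL}, this quantile is at least $c\,\Ex\|G\|\ge c\,w(\sF,P)$. By considering one coordinate of $G$, it is also at least $c\nu_2\sqrt x$. Thus
\[w(\sF,P)/\sqrt n+\omega_2(x/n)\le C\Risk(n,0,\alpha).\]
By \eqref{eq:holder}, $\omega_1(\eps)\le b(\eps)$. The upper bound follows from Theorem \ref{thm:main}.

For the lower bound, take $\Sigma\in\mathcal S$ and $v$ in the dual unit ball with $v^\top\Sigma v>0$. Set $y=\Sigma v/\sqrt{v^\top\Sigma v}$ and $a=\min\{\eps^{-1/2},L\eps^{-1/p}/2\}$. For all $v'$ we have $\langle v',y\rangle^2\le v'^\top\Sigma v'$. So $\delta_0$ and $(1-\eps)\delta_0+\eps\delta_{ay}$ both belong to $\sP$. The second is a Huber contamination of the first, and their means are at distance $\eps a\|y\|\ge\eps a\sqrt{v^\top\Sigma v}$. Hence $\Risk(n,\eps,\alpha)\ge b(\eps)/4$. Finally, $\Risk(n,\eps,\alpha)\ge\Risk(n,0,\alpha)$.
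\end{proof}

\subsection{Bounds for regression}\label{sub:reg}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Fix $r>\Phi$. As in \S\ref{sub:main}, with probability at least $1-\beta-\alpha/4$ there are at most $k$ outliers and some $g\in\sL$ has excess risk at most $\rho^2$. Take the first such $g$, and condition on $\sL$. By \eqref{eq:loss}, $s:=(g-f^\star)^2$ satisfies $Ps\le\rho^2$, and $2P\mt_g\ge-\rho^2$.

For $f\in\sL$, put $\lambda_f=\max\{1,\|f-f^\star\|_2/r\}$ and $\tilde f=f^\star+(f-f^\star)/\lambda_f\in\sF$. Call $f$ \emph{far} if $\|f-f^\star\|_2\ge r$. For far $f$, we use a Lipschitz minorant of the square as in \cite{OR}:
\[\psi_f:=\frac r{2\theta_0}\min\{|\tilde f-f^\star|,4\theta_0r\}-\frac{r^2}{16\theta_0^2}\le(\tilde f-f^\star)^2.\]
Otherwise we set $\psi_f=0$. By \eqref{eq:loss},
\begin{equation}\label{eq:pointwise}
\ell_f-\ell_g\ge\lambda_f^2\psi_f-2\lambda_f\bar\mt_{\tilde f}+2\bar\mt_g-s-\rho^2.
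\end{equation}
We control the terms on the last $6n$ clean points.

\emph{Quadratic terms.} Let $f$ be far. Then $|\psi_f|\le2r^2$ and ${\rm Var}(\psi_f)\le r^4/(4\theta_0^2)$. Since $\min\{y,t\}\ge y-y^2/t$, we also have $P\psi_f\ge5r^2/(16\theta_0^2)$. By Bernstein's inequality and a union bound, $\Ph\psi_f\ge P\psi_f-Cr^2(\sqrt u/\theta_0+u)$ for all far $f$, with probability at least $1-e^{-k}$. As $u\le c/\theta_0^2$, this gives $\Ph\psi_f-8ur^2\ge r^2/(8\theta_0^2)$.

\emph{The term $s$.} Let $M_s=1100\rho^2/u$. By Markov's inequality, $P\{s>M_s\}\le u/1100$. So $s$ exceeds $M_s$ at no more than $k$ points, with probability at least $1-64^{-k}$. By Bernstein's inequality, $\Ph\,\tau_{M_s}(s)\le C\rho^2$ with probability at least $1-e^{-k}$.

\emph{Multipliers.} Apply Theorem \ref{thm:master} to $\{\mt_{\tilde f}:f\in\sL\}\subset\sM(r)$, which contains $\mt_g$. By convexity, $w(\sM(r),P)/r$ is nonincreasing in $r$, so $w(\sM(r),P)\le cr^2\sqrt n/\theta_0^2$. Moreover $\nu_p\le\kappa_pr$ on $\sM(r)$. By \eqref{eq:holder}, $\eta\theta_0^2/r^2$ is as small as we like if $c$ is small and the constant in $\Phi$ is large. The same holds for $\rho^2\theta_0^2/r^2$.

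These events fail with total probability at most $\alpha/2+3e^{-k}\le3\alpha/4$. When they hold, we apply Lemma \ref{lem:bound} with $t=4k$ to the right side of \eqref{eq:pointwise}. Trimmed means are monotone, so, writing $\Th$ for the trimmed mean that defines $\widehat f$,
\[\Th(\ell_f-\ell_g)\ge\frac{\lambda_f^2r^2}{8\theta_0^2}\,{\bf 1}\{f\text{ is far}\}-16\lambda_f\eta-C\rho^2.\]
Choose the constants so that $16\eta+C\rho^2\le\gamma:=r^2/(40\theta_0^2)$. Then $\Th(\ell_f-\ell_g)\ge4\gamma$ for far $f$, and $\Th(\ell_f-\ell_g)\ge-\gamma$ for all $f$. Since $\Th$ is odd, the min-max criterion at $g$ is at most $\gamma$. Hence $\Th(\ell_{\widehat f}-\ell_g)\le\gamma$, and $\widehat f$ is not far. Let $r\downarrow\Phi$.
\end{proof}

\subsection{The separation}\label{sub:sep}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Let $n_0=n/3=m^5$, $D=mn$ and $K=4mD=12m^7$.

\paragraph{First step: the construction.}
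We build a rooted tree of depth $m$. Given the nodes at depth $j-1$, choose a prime $q_j$ larger than $K$ and than their number. Give each such node $v$ its own code $s(v)\in\mathbb F_{q_j}$. The children of $v$ are the pairs $w=(v,h)$, where $h$ is a polynomial over $\mathbb F_{q_j}$ of degree at most $D$. To $w$ we attach the function
\[\gamma_w(t,b):=h(t)+b\,s(v)\qquad(t\in[K],\ b\in[4m]).\]
For two distinct nodes at the same depth, these functions agree on at most a fraction $1/(4m)$ of the pairs $(t,b)$. Indeed, for siblings they agree for at most $D$ values of $t$. For other pairs they agree for at most one $b$ for each $t$.

The space $\bX$ consists of a point $x_0$ and all tuples $(t,b,y_1,\dots,y_m)$ with $y_j\in\mathbb F_{q_j}$. For $w$ at depth $j\ge1$, let $\chi_w$ be the indicator of $\{y_j=\gamma_w(t,b)\}$, with $\chi_w(x_0)=0$. Let $v$ be a leaf, and let $v_1,\dots,v_m=v$ be the path to it. Set $f_v=\sum_j\chi_{v_j}$. Let $P_v$ be the law under which $(t,b)$ is uniform and $y_j=\gamma_{v_j}(t,b)$ for all $j$.

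We take $\sF=\{f_v\}$. We take $\sH$ to be the set of all $h\ge0$ with $h(x_0)=0$ and $\max_vP_vh\le1$. Every $P_v$ belongs to $\sP$. By the separating hyperplane theorem, every $P\in\sP$ is dominated on $\bX\setminus\{x_0\}$ by a mixture $\sum_v\pi_vP_v$. Since $0\le f_v\le m$, we have $\omega(\eps)\le m\eps=1$.

\paragraph{Second step: an estimator for i.i.d.\ samples.}
Split the sample into three batches of size $n_0$. Consider each pair of points, one from each of the first two batches, with $t=t'$ and $b\ne b'$. For each $j\ge2$, if $(y_j-y_j')/(b-b')$ is the code of a node at depth $j-1$, we \emph{list} that node. At most $mn_0^2$ nodes are listed. We estimate $Pf_v$ by adding the empirical means of $\chi_{v_j}$ on the third batch, over the listed $v_j$.

Let $\TV(Q,P)\le\eps$. On $\bX\setminus\{x_0\}$, write $P\wedge Q=\sum_v\mu_v$ with $0\le\mu_v\le\pi_vP_v$. For a node $w$, let $\mu_w$ be the sum of $\mu_v$ over the leaves at or below $w$. Call a non-root node $w$ \emph{heavy} if $\mu_w$ has mass at least $1/m$. There are at most $m^2$ heavy nodes.

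We claim that the parent of a heavy node $w$ of depth at least $2$ is listed with high probability. View $Q$ as a mixture with $\mu_w$ as one component. Under $\mu_w$, each pair $(t,b)$ has mass at most $1/(4mK)$, and each $t$ has mass at most $1/K$. Call $t$ \emph{rich} if its mass is at least $1/(2mK)$. The rich values carry mass at least $1/(2m)$.

Whatever the past, a point of the first batch comes from $\mu_w$ and has a new rich value with probability at least $1/(2m)-n_0/K\ge1/(4m)$. By Chernoff's bound, this happens at least $n_0/(8m)$ times, except with probability $e^{-n_0/(32m)}$. A rich value keeps mass at least $1/(4mK)$ after any single $b$ is excluded. So the second batch contains a point from $\mu_w$ that matches one of these values, with a different $b$, except with probability
\[\exp\Big(-n_0\cdot\frac{n_0}{8m}\cdot\frac1{4mK}\Big)=e^{-m/384}.\]
Both points of such a pair lie on the graph of $\gamma_w$, so the pair reveals the code of the parent. This proves the claim.

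For large $m$, a union bound and Hoeffding's inequality give the following with probability at least $7/8$. All non-root parents of heavy nodes are listed. For each listed $w$, the empirical mean of $\chi_w$ is within $1/m$ of $Q\chi_w$, hence within $2/m$ of $P\chi_w$.

Now fix a leaf $v$. The heavy nodes on its path form an initial segment, so at most one of them is unlisted. That node contributes at most $1$ to the error. A node $w$ that is not heavy has
\[P\chi_w\le\eps+\mu_w(\bX)+\frac1{4m}\le\frac3m,\]
by the agreement bound of the first step. So every other node on the path contributes at most $3/m$, and the total error is at most $4$.

\paragraph{Third step: the adversary.}
Choose a uniformly random leaf $v$, with polynomials $h_1,\dots,h_m$ along its path, and draw $n'\le D$ points from $P_v$. The expected number of points that repeat an earlier value of $t$ is at most $n'^2/(2K)\le\eps n'/8$. So with probability at least $7/8$ there are at most $\eps n'$ of them. In that case the adversary replaces them by $x_0$.

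Condition on all the pairs $(t_i,b_i)$, and suppose this event holds. At most $D$ points remain, with distinct $t_i$. For each $j$, their coordinates $y_j$ are independent and uniform given $h_1,\dots,h_{j-1}$. So the coordinates with $j\ge2$ carry no information about $h_1$. Given the data, $h_1$ is therefore uniform on a set of at least $q_1$ polynomials.

If two leaves $v,v'$ have different $h_1$, their paths are disjoint, and $P_vf_v-P_{v'}f_v\ge m-1/4>2m/3$. An estimate within $m/3$ of $P_v$ thus determines $h_1$. Such an estimate is produced with probability at most $1/8+1/q_1<1/2$ on average over $v$, and hence for some $v$.
\end{proof}

\appendix
\section{Proof of the key lemma}\label{app:key}

We prove one bound for each entry of \eqref{eq:Delta}.

\subsection{The first two bounds}
Bernstein's inequality and a union bound give $W\le C(\varsigma\sqrt u+Mu)$. By \eqref{eq:basic} and \eqref{eq:var}, this is at most $C(\omega_2(\eps)+\Omega)$.

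For the second bound, add the zero function to $\sG$. The increments $\tau_M(\bar f)-\tau_M(\bar g)$ are bounded by $2M$. Their $L^2(P)$ norm is at most $\|\bar f-\bar g\|_2=\|G_f-G_g\|_2$. The Bernstein chaining bound therefore gives
\[W\le C\Big(\frac{\gamma_2(\sG,\|G_f-G_g\|_2)}{\sqrt N}+\frac{M\ln(2\#\sG)}N\Big).\]
By the majorizing measure theorem and \eqref{eq:basic}, $W\le C(w(\sF,P)/\sqrt n+\Omega)$.

\subsection{The bound by the local risk}
If $\eps n\le x$, the first bound already gives $W\le C\Omega$. So we assume $\eps n>x$, in which case $\eps\le u\le53\eps$. Fix $r>r_n(P)$ and an estimator $S$ as in the definition of $r_n(P)$. For a function $a$, write
\[[a]:=\max_{f\in\sG}|P(a\bar f)|.\]

The plan is as follows. The function that maximizes the empirical process tilts the law of the sample. The estimator $S$ can recover this tilt from $n$ fresh points, and these carry only a quarter of the information. We then repeat the argument with what $S$ has recovered.

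\paragraph{First step: tilts and information.}
Let $U$ be a finitely valued random variable, defined jointly with $X_{1:N}$. Write $\Ex[\Ph\mid U]=(1+h)P$, where the function $h\ge-1$ depends on $U$ and has $Ph=0$. Let $\varphi(y)=(1+y)\ln(1+y)-y$. Independence of the $X_i$ and convexity of relative entropy give
\[N\,\Ex P\varphi(h)\le\sum_{i=1}^NI(X_i;U)\le I(X_{1:N};U).\]
We have $\varphi(y)\ge3y^2/8$ on $[-1,1]$, and $\varphi(y)\ge\varphi(1)y\ge y/3$ for $y\ge1$. With $b:=h\wedge1$, it follows that
\begin{equation}\label{eq:info}
\Ex\big[Pb^2+P(h-1)_+\big]\le\frac{3I(X_{1:N};U)}N=\frac{I(X_{1:N};U)}{2n}.
\end{equation}

We construct a Markov chain $X_{1:N}\to U_0\to U_1\to\cdots$ of finitely valued variables. Let $h_j$ and $b_j$ be the functions attached to $U_j$, and let $I_j=I(X_{1:N};U_j)$. The Markov property gives $h_{j+1}=\Ex[h_j\mid U_{j+1}]$.

Let $U_0$ be the function and the sign that attain the maximum in $W$. Then $I_0\le\ln(2\cdot16^k)\le4k$. Also $W=\Ex P(h_0g)$, where $g=\pm\tau_M(\bar f)$ is determined by $U_0$. Split $h_0=b_0+(h_0-1)_+$. By \eqref{eq:basic} and \eqref{eq:info},
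\begin{equation}\label{eq:start}
W\le\Ex[b_0]+\omega_1(u)+2Mu\le\Ex[b_0]+C\Omega.
\end{equation}

\paragraph{Second step: one use of the local estimator.}
Suppose $U_j$ is defined. For each of its values $v$, let $b^v$ be the corresponding value of $b_j$, and put
\[Q_v:=\big(1+\tfrac12(b^v-Pb^v)\big)P.\]
This is a probability measure with $Q_v\le2P$. It satisfies $Q_vf-Pf=\frac12P(b^v\bar f)$ and $\KL(Q_v\|P)\le\frac14P(b^v)^2$.

Given $U_j=v$, and independently of everything else, draw $Y$ from $Q_v^n$ \emph{conditioned on the event} $\|S(Y)-Q_v\|_\sF\le r$. Any auxiliary randomness of $S$ is included in $Y$. Let $U_{j+1}$ be the first value $v'$ with $\|S(Y)-Q_{v'}\|_\sF\le r$. It exists, and it is a function of $Y$.

Almost surely $\|Q_{U_j}-Q_{U_{j+1}}\|_\sF\le2r$, so $[b_j-b^{U_{j+1}}]\le4r$. Averaging over $U_j$ given $U_{j+1}$, we get
\begin{equation}\label{eq:step}
\big[b_j-\Ex[b_j\mid U_{j+1}]\big]\le8r.
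\end{equation}

Next we bound the information. If $\mu(B)\ge1/2$, then $\KL(\mu(\cdot\mid B)\|\nu)\le2\KL(\mu\|\nu)+\ln4$. This follows from
\[\KL(\mu\|\nu)\ge\mu(B)\KL(\mu(\cdot\mid B)\|\nu)+\mu(B^c)\KL(\mu(\cdot\mid B^c)\|\nu)-\ln2.\]
By data processing and \eqref{eq:info},
\[I_{j+1}\le I(U_j;Y)\le\Ex\,\KL\big({\rm Law}(Y\mid U_j)\,\|\,P^n\big)\le\frac n2\,\Ex Pb_j^2+\ln4\le\frac{I_j}4+\ln4.\]
By induction, $I_j\le4^{1-j}k+2$.

\paragraph{Third step: summing up.}
Let $J$ be the least $j\ge0$ with $4^{-j}k\le\max\{1,ku\}$. Every $j<J$ satisfies $j<\log_4(1/\eps)$ and $I_j\le6\cdot4^{-j}k$. Moreover $I_J\le6+4ku$.

Put $d_j:=b_{j+1}-\Ex[b_j\mid U_{j+1}]$. Jensen's inequality gives $d_j\ge0$. Clearly $d_j\le2$, and $b_{j+1}\le h_{j+1}$ gives $d_j\le\Ex[(h_j-1)_+\mid U_{j+1}]$. So for $j<J$, \eqref{eq:info} yields $\Ex Pd_j\le s_j:=3\cdot4^{-j}u$. Since $\omega_1(s)\le(1+s/s_j)\,\omega_1(s_j)$ for all $s$,
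\[\Ex[d_j]\le2\,\Ex\,\omega_1(Pd_j)\le4\omega_1(s_j)\le C\omega_1(4^{-j}\eps).\]
At the last level, \eqref{eq:info} gives $\Ex Pb_J^2\le3/n+2u^2$. By Cauchy--Schwarz, \eqref{eq:basic}, \eqref{eq:var} and $\varsigma\le M$,
\[\Ex[b_J]\le\varsigma\sqrt{3/n+2u^2}+\omega_1(u)\le2\varsigma/\sqrt n+2Mu+\omega_1(u)\le C\Omega.\]
Finally, we have the telescoping identity
\[b_0=\sum_{j<J}\big(b_j-\Ex[b_j\mid U_{j+1}]-d_j\big)+b_J.\]
Together with \eqref{eq:start} and \eqref{eq:step}, it gives
\[W\le\sum_{j<J}\big(8r+C\omega_1(4^{-j}\eps)\big)+C\Omega.\]
Letting $r\downarrow r_n(P)$ completes the proof. \qed

\section{Classical results}\label{app:tools}

\begin{enumerate}
\item \emph{Bousquet's inequality} \cite{Bou}. Let $V=\max_g|(\Ph-P)g|$ over a finite family with $|g-Pg|\le B$ and ${\rm Var}(g)\le\varsigma^2$. With probability at least $1-e^{-x}$, $V\le2\Ex V+\varsigma\sqrt{2x/N}+2Bx/N$.

\item \emph{Chaining} \cite[Theorems 2.2.23 and 2.4.1]{Tal}. Suppose a centered process satisfies $\Pr\{|V_s-V_t|\ge y\}\le2\exp(-\min\{y^2/d_2(s,t)^2,\,y/d_1(s,t)\})$. Then $\Ex\sup_{s,t}|V_s-V_t|\le C(\gamma_2(d_2)+\gamma_1(d_1))$. On a set of $m$ points, $\gamma_1(d_1)\le C\,{\rm diam}(d_1)\ln m$. For the canonical metric of a centered Gaussian process $G$, $\gamma_2\le C\,\Ex\sup_tG_t$.

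\item \emph{Gaussian lower bounds}. Given $n$ observations from $N(\mu,\Sigma)$, every estimator satisfies $\inf_\mu\Pr\{\|\widehat\mu-\mu\|\le r\}\le\Pr\{\|G\|\le r\sqrt n\}$, where $G\sim N(0,\Sigma)$ \cite[Section 28.6]{PW}. The median of a seminorm of a centered Gaussian vector is at least $c$ times its mean, by Gaussian concentration.

\item \emph{Local asymptotic minimax theorem} \cite[Theorem 25.21]{vdV}, in the case we need. Let $f_1,\dots,f_d\in L^2(P)$ and $y>0$. Suppose estimators $S_m$ satisfy $\limsup_mQ_m^m\{\sqrt m\max_i|S_m(f_i)-Q_mf_i|>y\}\le\delta$ for $Q_m=(1+a/\sqrt m)P$ and every bounded centered $a$. Then $\Pr\{\max_i|G_{f_i}|>y\}\le\delta$.

\item \emph{Bretagnolle--Huber inequality} \cite[Lemma 2.6]{Tsy}. For any event $B$, $\mu(B)+\nu(B^c)\ge\frac12e^{-\KL(\mu\|\nu)}$.
\end{enumerate}

\end{document}
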